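\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\spec}{\mathcal S}
\newcommand{\Diffmu}{\mathrm{Diff}_\mu}
\DeclareMathOperator{\sgrad}{sgrad}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Conjugate points along Laplace eigenfunctions]{Conjugate points along Laplace eigenfunctions on flat tori and the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Laplace eigenfunction on a surface is the stream function of a steady ideal fluid flow, and so generates a geodesic in the group of area-preserving diffeomorphisms. Drivas, Misio{\l}ek, Shi and Yoneda conjectured that on a rectangular torus this geodesic has conjugate points unless the flow is unidirectional. Le Brigant and Preston proved this for the functions $\cos mx\cos ny$ on the square torus. We prove the conjecture for every eigenfunction on every rectangular torus, apart from the single flow $\sin x+\sin y$ on the square torus, which we leave undecided. On an arbitrary flat torus we prove it for all but finitely many eigenvalues. We also show that every spherical harmonic generates a geodesic with conjugate points, as Le Brigant and Preston predicted.
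\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The motions of an ideal fluid on a manifold $M$ are the geodesics of the kinetic energy metric on the group $\Diffmu(M)$ of volume-preserving diffeomorphisms \cite{arnold,EM}. Arnold asked whether these geodesics have conjugate points. Misio{\l}ek found them along rotations of the sphere \cite{M93}, and then along the flow with stream function $\cos 6x\cos 2y$ on the flat torus \cite{M96}. The second example introduced what is now called the Misio{\l}ek criterion. He also showed that unidirectional flows on a flat torus have no conjugate points \cite{M93}.

Drivas, Misio{\l}ek, Shi and Yoneda \cite{DMSY} call any Laplace eigenfunction on a rectangular torus a \emph{Kolmogorov flow}. They found conjugate points along infinitely many of these, for every aspect ratio, and conjectured that the unidirectional ones are the only ones without them. Preston \cite{P} gave further examples, together with a criterion based on variations that drift around a cell of the flow. Le Brigant and Preston \cite{LBP} then settled all the products $\cos mx\cos ny$, with $m,n\ge1$, on the square torus. They asked about stretched tori, about flows with skew cells, and about first eigenfunctions, where the Misio{\l}ek criterion cannot succeed.

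The same authors suggested that every eigenfunction on the round sphere should have conjugate points. Suri \cite{Suri} verified the Misio{\l}ek criterion for the standard harmonics $Y_{lm}$ with $m\neq0$, other than $Y_{1,\pm1}$ and $Y_{2,\pm1}$, and for a general combination of the $Y_{lm}$ the question remained. See also Benn \cite{Benn} for Rossby--Haurwitz waves, and \cite{LLP} for finite-dimensional models.

\subsection{Contributions}

We treat arbitrary eigenfunctions. On rectangular tori we prove the conjecture of \cite{DMSY} for every flow but one. The remaining flow is $\sin x+\sin y$ on the square torus, for which we neither prove nor disprove it. On a general flat torus we reduce the question to finitely many eigenvalues, and we answer it completely on all tori outside a countable set of shapes. On the sphere we answer it completely.

The main tool is a family of variations that oscillate slowly in time. We combine it with a density lemma, valid when the flow has finitely many stagnation points. This lets us use discontinuous test functions, and it converts a symmetry of the surface into a conjugate point.

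\subsection{Outline}

Section \ref{background} recalls the index form, and Section \ref{results} states the theorems. Section \ref{principle} establishes the low-frequency principle. Sections \ref{flat}, \ref{rect} and \ref{sphere} apply it to flat tori, rectangular tori and the sphere. Section \ref{open} lists what remains open.

\section{Background}\label{background}

\subsection{Steady flows and the index form}

Let $M$ be a closed connected oriented surface, and let $\psi$ be a nonconstant smooth function with $\Delta\psi=\Upsilon(\psi)$, where $\Upsilon$ is smooth. Then $X=\sgrad\psi$ is a steady solution of the Euler equation, and its flow $\gamma$ is a geodesic in $\Diffmu(M)$. We say that \emph{$\psi$ has conjugate points} if $\gamma(\tau)$ is conjugate to $\gamma(0)$ for some $\tau>0$. For an eigenfunction we write $\Upsilon(\psi)=-\lambda^2\psi$ with $\lambda>0$.

Let $Lf=\{\psi,f\}$ be the derivative of $f$ along $X$. This operator is antisymmetric for the $L^2$ inner product $(\cdot,\cdot)$, and it commutes with multiplication by functions of $\psi$. We abbreviate $\Upsilon'(\psi)$ to $\Upsilon'$.

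\begin{proposition}[\cite{M96,EMP}; formula from {\cite[Corollary 9]{P}}]\label{index}
Let $g$ be a smooth real function on $[0,T]\times M$ that vanishes at $t=0$ and $t=T$, and put $h=\partial_tg+Lg$. If
$$I(g)=\int_0^T\!\!\int_M|\nabla h|^2+\Upsilon'\,h\,Lg\;d\mu\,dt<0,$$
then $\psi$ has conjugate points.
\end{proposition}

In \cite{P} the second term is written $\Delta\psi\{g,h\}$, which has the same integral. For $\nu\ne0$ and a smooth complex function $f$, set
$$Q_\nu(f)=\int_M|\nabla h|^2+\Upsilon'\re(\bar h\,Lf)\;d\mu,\qquad h=i\nu f+Lf.$$
The variation $g=\sin(\pi t/T)\re(e^{i\nu t}f)$ has $I(g)=\frac T4Q_\nu(f)+O(1)$ as $T\to\infty$. Hence
\begin{equation}\label{Qcrit}
Q_\nu(f)<0\quad\Longrightarrow\quad\psi\text{ has conjugate points.}
\end{equation}
For $f$ a single angular mode in one cell, this is Preston's criterion \cite[Theorem 1]{P}. The Misio{\l}ek criterion is the corresponding statement with $\nu=0$.

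A \emph{closed streamline} is a nonconstant periodic orbit of $X$. It has a neighborhood that is an annulus of closed streamlines. A smooth function with compact support in such an annulus, and with zero time average on each streamline, equals $Lf$ for some smooth $f$ supported in the annulus.

\subsection{Kolmogorov flows on flat tori}

Let $M=\R^2/\Gamma$, with dual lattice $\Gamma^*=\{k: k\cdot\Gamma\subset2\pi\Z\}$. A Kolmogorov flow is a real eigenfunction
$$\psi=\sum_{k\in\spec}\hat\psi_ke^{ik\cdot x},\qquad \spec=-\spec\subset\{k\in\Gamma^*:|k|=\lambda\},\qquad\hat\psi_k\neq0.$$
Each pair $\pm k\in\spec$ is a \emph{wave}. A flow with one wave is \emph{unidirectional}, and has no conjugate points \cite{M93}.

We call $\psi$ \emph{exceptional} if it has exactly two waves, their amplitudes are equal, and their wave vectors form an orthogonal basis of $\Gamma^*$. Up to similarity and a constant factor, the only exceptional flow is $\sin x+\sin y$ on $\R^2/2\pi\Z^2$.

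\section{Main results}\label{results}

\begin{theorem}\label{thmrect}
On a rectangular flat torus, a Kolmogorov flow that is not exceptional has conjugate points if and only if it is not unidirectional.
\end{theorem}

This contains the existence theorem of \cite{LBP}, and covers the stretched tori and skew cells proposed there. It also covers the first eigenfunctions $\sin x+c\sin y$ with $0<c<1$. These have nonnegative Misio{\l}ek index, and are nonlinearly stable up to translations \cite{WZ}.

\begin{theorem}\label{thmflat}
Let $\psi$ be a Kolmogorov flow with at least two waves on any flat torus. Then $\psi$ has conjugate points in each of the following cases:
\begin{enumerate}
\item[(a)] some closed streamline is not contractible;
\item[(b)] $\psi$ has at least three nodal domains;
\item[(c)] $\spec$ does not generate $\Gamma^*$;
\item[(d)] $\psi$ has exactly two waves and is not exceptional;
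\item[(e)] $\lambda^2\ge7(|\kappa_1|^2+|\kappa_2|^2)$ for some basis $\kappa_1,\kappa_2$ of $\Gamma^*$.
\end{enumerate}
\end{theorem}

By (e), only finitely many eigenvalues of a given torus can carry a flow that is not unidirectional and has no conjugate points. Moreover, three waves give three independent linear equations for the Gram matrix of $\Gamma^*$, which force it to be proportional to a rational matrix. So by (d), when the Gram matrix is not of this form, a Kolmogorov flow has conjugate points if and only if it is not unidirectional.

\begin{theorem}\label{thmsphere}
Every nonconstant Laplace eigenfunction on the round sphere has conjugate points. So does every solution of $\Delta\psi=\Upsilon(\psi)$ on the round sphere with $\Upsilon'<0$ and finitely many critical points.
\end{theorem}

\section{The low-frequency principle}\label{principle}

Call a smooth real function $f_0$ \emph{admissible} if $h_0=Lf_0$ satisfies $\Delta h_0=\Upsilon'h_0$. Admissible functions form a vector space containing the space $\mathcal N$ of smooth real solutions of $L\Phi=0$. Note that the derivative of $\psi$ along a Killing field satisfies the equation required of $h_0$.

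\begin{proposition}\label{two}
If $f_0$ is admissible, $f_1$ is smooth and real, and
\begin{equation}\label{J}
J(f_0,f_1):=\int_M|\nabla(f_0+Lf_1)|^2+\Upsilon'\,(Lf_1)^2\,d\mu<0,
\end{equation}
then $\psi$ has conjugate points.
\end{proposition}

\begin{proof}
Take $f=f_0+i\nu f_1$, and put $h_1=f_0+Lf_1$. Then $h=h_0-\nu^2f_1+i\nu h_1$, so
$$Q_\nu(f)=\|\nabla(h_0-\nu^2f_1)\|^2+\nu^2\|\nabla h_1\|^2+\int_M\Upsilon'\big[(h_0-\nu^2f_1)h_0+\nu^2h_1Lf_1\big]d\mu.$$
Admissibility gives $(\nabla h_0,\nabla\varphi)=-(\Upsilon'h_0,\varphi)$ for all $\varphi$. Antisymmetry gives $(\Upsilon'h_0,f_1)=-(\Upsilon'f_0,Lf_1)$. Substituting both, we get
$$Q_\nu(f)=\nu^2J(f_0,f_1)+\nu^4\|\nabla f_1\|^2.$$
This is negative for small $\nu\ne0$, and \eqref{Qcrit} applies.
\end{proof}

For $f_0=0$, the quantity $J$ is the Misio{\l}ek index of $Lf_1$. The next lemma shows how much freedom $f_0$ adds.

\begin{lemma}\label{density}
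If $\psi$ has finitely many critical points, then $\mathcal N+L(C^\infty(M))$ is dense in $H^1(M)$.
\end{lemma}

\begin{proof}
Let $\sigma\in H^{-1}(M)$ annihilate this space. We show that $\sigma=0$.

A test function supported in an annulus of closed streamlines is the sum of its streamline average, which lies in $\mathcal N$, and a function $Lf$. So $\sigma$ vanishes near every closed streamline. In particular it is supported in the union $K$ of the finitely many critical level sets.

Let $\beta$ be a streamline that is neither closed nor a point. Near a point of $\beta$, choose coordinates $(t,s)$ with $L=\partial_t$ and $s=\psi-\psi|_\beta$. Since $L\sigma=0$, the distribution $\sigma$ is independent of $t$, and it is supported in $\{s=0\}$. It is therefore a finite combination of derivatives of $\delta(s)$. As $\sigma\in H^{-1}$, it is a multiple of $\delta(s)$. Since $\beta$ is connected, there is one constant $c$ such that $\sigma(\varphi)=c\int_\beta\varphi\,dt$ for all $\varphi$ supported near any point of $\beta$.

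The curve $\beta$ is a noncompact component of the regular part of a level set. So there are points $p_n\in\beta$ converging to a critical point, and $\rho_n=|\nabla\psi(p_n)|\to0$. In a chart around the limit, let $R_n$ be the square of side $\epsilon\rho_n$ centered at $p_n$, with two sides parallel to $X(p_n)$. Fix $\epsilon>0$ so small that $d\psi$ varies on $R_n$ by at most one tenth of its value at $p_n$. For large $n$, the set $K\cap R_n$ is then a single arc of $\beta$, which is a graph of small slope through $p_n$. The speed along this arc is $O(\rho_n)$. So the time it spends in the concentric square of half the size is at least some $c_0>0$, independent of $n$.

Let $\varphi_n\ge0$ be a rescaled copy of a fixed bump function, supported in $R_n$ and equal to $1$ on the smaller square. Because $M$ has dimension two, $\varphi_n$ is bounded in $H^1$. It tends to $0$ in $L^2$, hence weakly in $H^1$. Thus $c_0|c|\le|\sigma(\varphi_n)|\to0$, and $c=0$.

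We conclude that $\sigma$ is supported on the finite set of critical points. In two dimensions, the only such element of $H^{-1}$ is zero.
\end{proof}

Let $V$ be the closure of $L(C^\infty(M))$ in $L^2$, and let $P$ be the orthogonal projection onto $V$. Elements of $V$ have mean zero, and $V^\perp$ consists of the $L^2$ solutions of $L\Phi=0$. When $\psi$ is an eigenfunction, define
$$\D(\phi)=\lambda^2\big(\phi,(-\Delta)^{-1}\phi\big)-\|\phi\|^2,\qquad\phi\in V.$$

\begin{corollary}\label{crit}
Suppose $\psi$ has finitely many critical points. Then $\psi$ has conjugate points in each of the following cases:
\begin{enumerate}
\item[(i)] $\Upsilon'<0$, and some admissible $f_0$ has $Lf_0\not\equiv0$;
\item[(ii)] $\psi$ is an eigenfunction, and $\D(\phi)>0$ for some $\phi\in V$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $f_0$ be admissible and let $w\in H^1$. By Lemma \ref{density}, there are $\Phi_n\in\mathcal N$ and smooth $g_n$ with $\Phi_n+Lg_n\to w-f_0$ in $H^1$. Applying $P$ gives $Lg_n\to P(w-f_0)$ in $L^2$. The functions $f_0+\Phi_n$ are admissible, and
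\begin{equation}\label{limit}
J(f_0+\Phi_n,g_n)\longrightarrow\int_M|\nabla w|^2+\Upsilon'\big(P(w-f_0)\big)^2d\mu.
\end{equation}
By Proposition \ref{two}, it suffices to make this limit negative.

In case (i), take $w=0$. The limit is negative, because $Lf_0\not\equiv0$ means $Pf_0\neq0$.

In case (ii), take $f_0=0$ and $w=\lambda^2(-\Delta)^{-1}\phi$. Then $\|\nabla w\|^2=\lambda^2(w,\phi)$ and $(w,\phi)>\|\phi\|^2$. So $\|Pw\|^2\ge(w,\phi)^2/\|\phi\|^2>(w,\phi)$, and the limit is again negative.
\end{proof}

For $f_0=0$, the right side of \eqref{limit} is the quadratic form of the operator that Lin \cite{Lin} introduced to study linear instability. See \cite{CCDV} for a related analysis of the Taylor--Green vortex.

\section{Flat tori}\label{flat}

Throughout this section, $\psi$ is a Kolmogorov flow with at least two waves. In particular, no directional derivative of $\psi$ vanishes identically.

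\subsection{Critical points and topology}

The first lemma is a standard Newton polygon argument. It makes Corollary \ref{crit} available.

\begin{lemma}\label{finite}
The function $\psi$ has finitely many critical points.
\end{lemma}

\begin{proof}
Otherwise its critical points in $\C^2/\Gamma\cong(\C^*)^2$ form an infinite affine algebraic set, which is not compact. So there are critical points $x_n+iy_n$ with $|y_n|\to\infty$ and $-y_n/|y_n|\to v$. In the equation
$$\sum_{k\in\spec}\hat\psi_k\,e^{ik\cdot x_n}e^{-k\cdot y_n}\,k=0,$$
the terms for which $k\cdot v$ is maximal dominate the others exponentially. The set $\spec$ is symmetric, spans the plane and lies on a circle. So this maximum is positive, and is attained either at one vector or at two linearly independent vectors. The dominant terms therefore cannot cancel, a contradiction.
\end{proof}

\begin{lemma}\label{top}
If $\{\psi>0\}$ and $\{\psi<0\}$ both contain noncontractible loops, then some closed streamline is noncontractible.
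\end{lemma}

\begin{proof}
Choose a regular value $t$ so close to $0$ that $\psi>t$ on one loop and $\psi<t$ on the other. Suppose all components of $\{\psi=t\}$ are contractible. They bound finitely many closed discs, any two of which are nested or disjoint. The complement of these discs is connected, so $\psi-t$ has one sign there. Both loops avoid $\{\psi=t\}$, and neither can lie in a disc. So both lie in the complement, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmflat}(a)]
Let $U$ be an annulus of noncontractible closed streamlines. Choose a bump function $\rho\ge0$ so that $\rho(\psi)\,d\psi$ is nonzero and compactly supported in $U$, and extend it by zero to a closed $1$-form $\omega$ on $M$. Some loop crosses $U$ exactly once, so $\omega$ is not exact. Hence $\omega=\omega_0-df_0$, where $\omega_0$ is a nonzero constant form and $f_0$ is smooth. Since $\omega(X)=0$, we get $Lf_0=\omega_0(X)$. This is a directional derivative of $\psi$. So $f_0$ is admissible and $Lf_0\not\equiv0$, and Corollary \ref{crit}(i) applies.
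\end{proof}

\subsection{Translating the nodal domains}

The next argument resembles Earnshaw's theorem in electrostatics. We translate nodal domains rigidly, and find that the resulting quadratic form has trace zero.

\begin{proof}[Proof of Theorem \ref{thmflat}(b)]
By (a), we may assume that all closed streamlines are contractible. By Corollary \ref{crit}(ii), it suffices to derive a contradiction from the assumption that $\D\le0$ on $V$.

Choose two nodal domains $D_1,D_2$, and a nonzero combination
$$W=c_1\psi1_{D_1}+c_2\psi1_{D_2}$$
with mean zero. Then $W\in H^1$ and $\|\nabla W\|^2=\lambda^2\|W\|^2$. Also $W$ vanishes on a third nodal domain.

We claim that $\partial_jW\in V$ for $j=1,2$. Let $\chi$ be a smooth function vanishing near $0$ and near the critical values of $\psi$. Then $\chi(\psi)\partial_jW$ is smooth and is supported in finitely many annuli of closed streamlines. On each streamline it is a constant multiple of a Cartesian component of $X$. Its time average is zero, because the streamline lifts to a closed curve in the plane. So it lies in $V$, and the claim follows by letting $\chi\to1$ almost everywhere, boundedly.

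By Parseval's identity,
$$\D(\partial_1W)+\D(\partial_2W)=\lambda^2\|W\|^2-\|\nabla W\|^2=0.$$
Thus each $\partial_jW$ maximizes $\D$ on $V$. The first-order condition says that $\partial_jZ\in V^\perp$, where $Z=\lambda^2(-\Delta)^{-1}W-W$. In other words, $L\partial_jZ=0$.

Off the nodal set, $Z$ is harmonic. Its Hessian there is symmetric and trace-free, and annihilates $X$, so it vanishes. Hence $\nabla Z$ is locally constant off the nodal set. Since $(-\Delta)^{-1}W$ is of class $C^1$, the jump of $\nabla W$ across any regular nodal arc is a constant vector.

The ratio $W/\psi$ is constant on each nodal domain but is not globally constant. Removing the finitely many critical points leaves $M$ connected. So there is a regular nodal arc across which $W/\psi$ jumps, and $\nabla\psi$ is constant along this arc. The arc is therefore a straight segment, with some direction $e$, and both $\partial_e\psi$ and its normal derivative vanish on it. As $\partial_e\psi$ is an analytic solution of the Helmholtz equation, it vanishes identically. This is a contradiction.
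\end{proof}

\begin{proof}[Proof of Theorem \ref{thmflat}(c)]
Here $\psi$ is invariant under a translation $\tau$ of $M$ of finite order $N>1$. By (a) and Lemma \ref{top}, we may assume that one of the two sign sets, say $\{\psi>0\}$, contains no noncontractible loop. Suppose it were connected. Take a path in it from a point $x$ to $x+\tau$. Its lift has nonzero displacement, so its $N$ successive translates form a noncontractible loop in $\{\psi>0\}$. Hence this set is disconnected, and (b) applies.
\end{proof}

\subsection{Flows with two waves}

This case needs a variation whose frequency is not small. For a circular vortex, translating the fluid inside a streamline at the frequency of that streamline is a neutral mode \cite{SR}. We show that near an elliptical center, adding a second angular mode makes the index negative. This is consistent with Preston's result \cite{P} that a single angular mode in one cell never suffices for $\cos mx\cos ny$.

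\begin{proof}[Proof of Theorem \ref{thmflat}(d)]
Write $\psi=A_1\cos(k_1\cdot x+\theta_1)+A_2\cos(k_2\cdot x+\theta_2)$ with $A_1\ge A_2>0$. If $A_1>A_2$, then $\psi$ is positive on the closed lines where the first cosine equals $1$, and negative on those where it equals $-1$. So Lemma \ref{top} and (a) apply. If $A_1=A_2$ and $k_1\perp k_2$, then (c) applies, since $\psi$ is not exceptional.

In the remaining case, choose Euclidean coordinates and rescale time so that
$$\psi=-\frac1{pq}\cos px\cos qy,\qquad p,q>0,\quad p\ne q.$$
With $z=px+iqy$, Taylor expansion gives
$$Lz=i\big(z-\tfrac14z^2\bar z+\tfrac1{12}\bar z^3\big)+O(|z|^5).$$
Hence the coordinate $\zeta=z+\bar z^3/48$ satisfies $L\zeta=i(1-|\zeta|^2/4)\zeta+O(|\zeta|^5)$. Put $w=\zeta/\epsilon=w_1+iw_2=re^{i\theta}$. On the unit disc in $w$ we then have
$$L=(1-\epsilon^2r^2/4)\,\partial_\theta+O(\epsilon^4),$$
where the error is a vector field that is $O(\epsilon^4)$ in $C^1$.

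Let $\chi$ and $\rho$ be real radial functions, smooth and compactly supported in the unit disc, with $\rho\ge0$ and $\rho\not\equiv0$. For $t\in\R$, take
$$\nu=-1+\epsilon^2/4,\qquad f=4\epsilon^{-2}\chi w-\tfrac12t\rho\bar w.$$
Then, in $C^1$,
$$i\nu f+Lf=iH+O(\epsilon^2),\qquad\epsilon^2Lf=4i\chi w+O(\epsilon^2),$$
where $H=(1-r^2)\chi w+t\rho\bar w$. As $\epsilon\to0$, it follows that
$$pq\,Q_\nu(f)\to\int_{r<1}p^2|\partial_{w_1}H|^2+q^2|\partial_{w_2}H|^2-4(p^2+q^2)(1-r^2)\chi^2r^2\;dw_1dw_2.$$
Now let $\chi\to1$ boundedly, in such a way that $(1-r^2)\chi w$ tends to $H_0=(1-r^2)w$ in $H^1_0$ of the disc. We have
$$-(p^2\partial_{w_1}^2+q^2\partial_{w_2}^2)H_0=4(p^2+q^2)w+2(p^2-q^2)\bar w.$$
Integrating by parts, we find that the terms independent of $t$ cancel. The integral tends to
$$4t(p^2-q^2)\int_{r<1}\rho\,r^2\,dw_1dw_2+O(t^2),$$
which is negative for small $t$ of the right sign. So \eqref{Qcrit} applies.
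\end{proof}

\subsection{Two Fourier tests}

Rescale so that $\lambda=1$ and $\sum|\hat\psi_k|^2=1$, and normalize the area measure to have mass one. Then
$$\D(\phi)=\sum_{q\ne0}\big(|q|^{-2}-1\big)|\hat\phi_q|^2,\qquad Le^{iq\cdot x}=-\sum_k\hat\psi_k\,(k\times q)\,e^{i(k+q)\cdot x}.$$
We may use complex $\phi$, since $\D(\phi)$ is the sum of its values on the real and imaginary parts.

Let $k$ and $k'$ be independent random elements of $\spec$ with law $|\hat\psi_k|^2$, and write $\langle\cdot\rangle$ for expectation. Fix $\kappa\in\Gamma^*$ with $0<a=|\kappa|<1$. Let $\alpha,\alpha'$ be the angles from $\kappa$ to $k,k'$, and put
$$s=\sin^2\alpha,\qquad S=S(\kappa)=\langle s\rangle>0,\qquad c=\cos(\alpha-\alpha'),\qquad d=\cos(\alpha+\alpha').$$

\begin{lemma}\label{tests}
Suppose $\D\le0$ on $V$. Then
\begin{equation}\label{T1}
\langle s^2\rangle\ge\tfrac14(3-a^2)\,S.
\end{equation}
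If $\Theta^*\ge0$ is an upper bound for
$$\Theta=\tfrac12(1-c^2)+a^2\big(\tfrac14-\tfrac54cd+d^2\big)$$
over all nonparallel pairs $k,k'\in\spec$, then
\begin{equation}\label{T2}
\big(1-2a^2-\tfrac12a^4\big)S\le\Theta^*(1-S).
\end{equation}
In particular,
\begin{equation}\label{T3}
S\le\Sigma(a^2):=\frac{(4+5a^2)^2}{32+(4-3a^2)^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f=\sum_k\hat\psi_k\sin\alpha\,e^{i(k+\kappa)\cdot x}$. This equals $a^{-1}Le^{i\kappa\cdot x}$, so it lies in $V$. Averaging over $k\mapsto-k$ gives
$$\D(f)=\Big\langle s\Big(\frac1{1+a^2+2a\cos\alpha}-1\Big)\Big\rangle=a^2\Big\langle\frac{s\,(3-a^2-4s)}{(1-a^2)^2+4a^2s}\Big\rangle.$$
The last denominator increases with $s$. So the fraction does not increase when we replace the denominator by its value at $s=(3-a^2)/4$, where the numerator changes sign. Thus $\D(f)\le0$ implies \eqref{T1}.

Next take $\phi=Lf$. Put $B=\sin\alpha\sin\alpha'$ and $C=\frac12(\cos\alpha+\cos\alpha')$. Symmetrizing in $k$ and $k'$, we get
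$$\phi=\sum_{k,k'}\hat\psi_k\hat\psi_{k'}\,F\,e^{i(k+k'+\kappa)\cdot x},$$
where
$$F=aB-\tfrac12(\sin\alpha-\sin\alpha')\sin(\alpha-\alpha')=aB-C(1-c).$$
The terms with $k'=-k$ give $\hat\phi_\kappa=-aS$. As in Zygmund's $L^4$ estimate \cite{Zyg}, a nonzero vector is a sum of two unit vectors in at most one way, up to order. Together with the inequality $x^{-1}-1\ge-x/4$ for $x>0$, this yields
\begin{equation}\label{Dlow}
\D(\phi)\ge(1-a^2)S^2-\tfrac12\big\langle F^2\,|k+k'+\kappa|^2\big\rangle.
\end{equation}
Here $|k+k'+\kappa|^2=2+2c+a^2+4aC$.

The map $(k,k')\mapsto(-k,-k')$ fixes $B$ and $c$, and reverses $C$. Averaging over it replaces the expression inside the expectation by
$$\big(a^2B^2+C^2(1-c)^2\big)(2+2c+a^2)-8a^2BC^2(1-c).$$
Substitute $B=(c-d)/2$ and $C^2=(1+c)(1+d)/4$. Then average over $k'\mapsto-k'$, which reverses both $c$ and $d$. The result is
$$a^2(2+a^2)B^2+(1-c^2)\Big[\tfrac12(1-c^2)+\tfrac14a^2(1-cd)+a^2(d^2-cd)\Big],$$
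and the bracket equals $\Theta$. We also have $\langle B^2\rangle=S^2$ and
$$\langle1-c^2\rangle=2S(1-S)-2\langle\sin\alpha\cos\alpha\rangle^2\le2S(1-S).$$
So \eqref{Dlow} gives $\D(\phi)\ge(1-2a^2-\frac12a^4)S^2-\Theta^*S(1-S)$, which proves \eqref{T2}. Finally,
$$\Theta\le\tfrac12(1-c^2)+\tfrac54a^2(1+|c|)\le\tfrac1{32}(4+5a^2)^2,$$
and this choice of $\Theta^*$ gives \eqref{T3}.
\end{proof}

The function $\Sigma$ is increasing on $[0,1]$. We will need the values
\begin{equation}\label{values}
\begin{gathered}
\Sigma(\tfrac14)=\tfrac{441}{681}<0.65,\qquad\Sigma(\tfrac17)=\tfrac{1089}{2193}<\tfrac12,\qquad\Sigma(\tfrac19)=\tfrac{1681}{3681}<0.46,\\
\Sigma(\tfrac1{25})=\tfrac{11025}{29409}<\tfrac38,\qquad\Sigma(\tfrac1{64})=\tfrac{68121}{195081}<0.35.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmflat}(e)]
Choose the basis to minimize $|\kappa_1|^2+|\kappa_2|^2$, with $\kappa_1\cdot\kappa_2\le0$. Then $\kappa_1$, $\kappa_2$ and $\kappa_3=-\kappa_1-\kappa_2$ are the sides of a triangle with no obtuse angle, and $|\kappa_j|^2\le1/7$ for each $j$.

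As a function of a unit direction, $S$ is a quadratic form of trace one. So $S\ge1/2$ on a closed right-angled sector of lines. This sector contains one of the three lines $\R\kappa_j$, because the gaps between them are the angles of the triangle. For that $j$, inequality \eqref{T3} fails by \eqref{values}. Hence $\D$ takes a positive value on $V$, and Corollary \ref{crit}(ii) applies.
\end{proof}

\section{Rectangular tori}\label{rect}

\begin{proof}[Proof of Theorem \ref{thmrect}]
Suppose $\psi$ has at least two waves and no conjugate points. We show that it is exceptional. By Theorem \ref{thmflat}(a),(c) and Corollary \ref{crit}(ii), all closed streamlines are contractible, $\spec$ generates $\Gamma^*$, and Lemma \ref{tests} applies.

Keep the normalization $\lambda=1$, and write $\Gamma^*=a\Z\times b\Z$. We label the vector $(ma,nb)$ by $(m,n)$, and say that it lies in \emph{row} $|n|$. The elements of $\spec$ in row $n$ share one value $m_n$ of $|m|$, and $m_n$ strictly decreases with $n$. Put
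$$S_1=\langle n^2b^2\rangle,\qquad S_2=\langle m^2a^2\rangle.$$
These are the values of $S$ for $\kappa=(a,0)$ and $\kappa=(0,b)$, and $S_1+S_2=1$. Unless we say otherwise, we apply Lemma \ref{tests} with $\kappa=(a,0)$, so that $s=n^2b^2$.

If $a,b\le1/3$, then \eqref{T3} gives $S_1,S_2<0.46$, which is impossible. By symmetry we may assume $b>1/3$, so that only rows $0$, $1$ and $2$ can be occupied. Since $\spec$ generates $\Gamma^*$, row $1$ is occupied, and it is not the only occupied row. This leaves three cases.

\smallskip
\emph{Case 1: rows $0$, $1$ and $2$ are occupied.} Then $b\le1/2$ and $a=1/m_0$. Hence
$$\Big(\frac{m_0-1}{m_0}\Big)^2\ge\frac{m_1^2}{m_0^2}=1-b^2\ge\frac34,$$
which forces $m_0\ge8$. Now \eqref{T3} and \eqref{values} give $S_1<0.35$ and $S_2<0.65$, a contradiction.

\smallskip
\emph{Case 2: exactly rows $1$ and $2$ are occupied.} Then $(s-b^2)(s-4b^2)=0$, so
$$\langle s^2\rangle=5b^2S_1-4b^4\le\tfrac{25}{16}S_1^2.$$
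If $a\le1/3$, then \eqref{T1} gives $S_1\ge\frac{16}{25}\cdot\frac{13}{18}>0.46$, contradicting \eqref{T3}.

If $a>1/3$, then $(m_1,m_2)$ is $(1,0)$, $(2,0)$ or $(2,1)$. In the first case $m+n$ is even on $\spec$, and in the second $m$ is even on $\spec$. Neither is allowed, since $\spec$ generates $\Gamma^*$. In the third case $a^2=b^2=1/5$, and $s(1-s)=4/25$ on $\spec$ for either coordinate direction. Take the direction for which $S\le1/2$. Then \eqref{T1} gives
$$\tfrac4{25}=S-\langle s^2\rangle\le\tfrac3{10}S\le\tfrac3{20},$$
which is false.

\smallskip
\emph{Case 3: exactly rows $0$ and $1$ are occupied.} Then $a=1/m_0$. If $m_1=0$, then $\psi$ has two waves, and it is exceptional by Theorem \ref{thmflat}(d). We show that $m_1\ge1$ is impossible.

The integer $m_0$ is odd, since otherwise $m\equiv m_1n\pmod2$ on $\spec$. So $m_0\ge3$. We have $s=0$ on row $0$ and $s=1-m_1^2/m_0^2$ on row $1$. Thus \eqref{T1} reads $4m_1^2\le m_0^2+1$. As $m_0$ is odd, this gives $2m_1<m_0$, so $s>3/4$ on row $1$.

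We claim that row $1$ has probability at least $1/2$. In the variables $\xi=ax$ and $\eta=by$,
$$\psi=A_0\cos(m_0\xi+\theta_0)+A_+\cos(\eta+m_1\xi+\theta_+)+A_-\cos(\eta-m_1\xi+\theta_-),$$
with nonnegative amplitudes. For fixed $\xi$, the last two terms form a sinusoid in $\eta$ with squared amplitude
$$A_+^2+A_-^2+2A_+A_-\cos(2m_1\xi+\theta_+-\theta_-).$$
Since $0<2m_1<m_0$, the average of this expression over the $m_0$ maxima of the first term of $\psi$ is $A_+^2+A_-^2$. The same holds for the minima. So if $A_0^2>A_+^2+A_-^2$, then $\psi$ is positive on one closed vertical line and negative on another. Lemma \ref{top} would then give a noncontractible closed streamline. This proves the claim.

It follows that $S_1>3/8$. For $m_0\ge5$, this contradicts \eqref{T3} and \eqref{values}.

For $m_0=3$ we have $m_1=1$, so $s=8/9$ on row $1$ and $S_1\ge4/9$. A pair of vectors from different rows has $c=d=\pm1/3$, and so $\Theta=38/81$. A nonparallel pair from row $1$ has $(c,d)=\pm(-7/9,1)$, and so $\Theta=36/81$. We may therefore take $\Theta^*=1/2$ in \eqref{T2}. This gives $S_1\le81/206<4/9$, the final contradiction.
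\end{proof}

\section{The sphere}\label{sphere}

Let $x_1,x_2,x_3$ be the coordinate functions on the unit sphere. Each $Lx_j=-\{x_j,\psi\}$ is the derivative of $\psi$ along a rotation field, so each $x_j$ is admissible. We call a function \emph{zonal} if it is invariant under the rotations about some axis, and we write $P_l$ for the Legendre polynomial of degree $l$.

\begin{lemma}\label{zonal}
A real spherical harmonic of degree $l\ge1$ with infinitely many critical points is zonal.
\end{lemma}

\begin{proof}
Extend $\psi$ to a polynomial on the complex quadric $x_1^2+x_2^2+x_3^2=1$. Its critical points there form an infinite algebraic set, which is unbounded. So there is a sequence of critical points $x\to\infty$ along which $x/|x|$ converges to a vector $v$ with $v\cdot v=0$. The real and imaginary parts of $v$ are orthogonal and have equal length. After a real rotation, $v$ is a multiple of $(1,i,0)$.

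Use $\zeta=x_1-ix_2$ and $z=x_3$ as coordinates on the part of the quadric where $\zeta\neq0$. Put $\rho=\max(1,|z|)$, so that $\rho/|\zeta|\to0$ along the sequence. Since $x_1+ix_2=(1-z^2)/\zeta$, the standard expansion of $\psi$ reads
$$\psi=\sum_{|m|\le N}a_m\zeta^mq_m(z),\qquad q_m=P_l^{(m)},\quad q_{-m}=(1-z^2)^mq_m\quad(m\ge0).$$
Here $q_m$ has degree exactly $l-m$. Since $\psi$ is real, $a_{-m}=\bar a_m$, and we may choose $N$ so that $a_N\ne0$.

Suppose $N\ge1$. Dividing the equations $\zeta\partial_\zeta\psi=0$ and $\partial_z\psi=0$ by $\zeta^N$ gives
$$q_N(z)=o(\rho^{l-N}),\qquad q_N'(z)=o(\rho^{l-N-1}).$$
The first relation forces $z$ to stay bounded. Any limit point of $z$ is then a double root of $P_l^{(N)}$. But $P_l$ has $l$ simple real roots, so by Rolle's theorem its derivatives have only simple roots. Hence $N=0$, and $\psi$ is zonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsphere}]
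Since $\psi$ is not constant, some $Lx_j$ is not identically zero. If $\Upsilon'<0$ and $\psi$ has finitely many critical points, then Corollary \ref{crit}(i) applies. By Lemma \ref{zonal}, it remains to treat $\psi=P_l(x_3)$.

Here $L=\Omega\,\partial_\varphi$, where $\varphi$ is the longitude and $\Omega=\pm P_l'(x_3)$. Let $U$ be the cap on which $x_3$ exceeds the largest root of $P_l'$. If $l=1$, let $U$ be the whole sphere. The eigenfunction $Lx_2=\Omega x_1$ vanishes on $\partial U$. So $w=\Omega x_11_U$ lies in $H^1$, and $\|\nabla w\|^2=\lambda^2\|w\|^2$.

Choose smooth cutoffs $\chi_n(x_3)$ supported in $U$ such that $L(\chi_nx_2)=\chi_nw$ tends to $w$ in $H^1$. Using $\Delta x_1=-2x_1$, we find
$$J(x_1,t\chi_nx_2)\longrightarrow\|\nabla(x_1+tw)\|^2-\lambda^2t^2\|w\|^2=\|\nabla x_1\|^2+4t\int_U\Omega\,x_1^2\,d\mu.$$
The last integral is nonzero, because $\Omega$ has one sign on $U$. So the limit is negative for a suitable $t$, and Proposition \ref{two} applies.
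\end{proof}

\section{Other open questions}\label{open}

On rectangular tori, the conjecture of \cite{DMSY} is now equivalent to the statement that $\sin x+\sin y$ has conjugate points on $\R^2/2\pi\Z^2$. Each of our constructions fails for this flow. Its closed streamlines are all contractible, the Poincar\'e inequality gives $\D\le0$, and its centers are circular, so that $p=q$ in the proof of Theorem \ref{thmflat}(d). It is a limit of the flows $\sin x+c\sin y$, which do have conjugate points, but their first conjugate times could tend to infinity as $c\to1$. We regard it as a plausible counterexample to the conjecture, although we have no proof of this.

On other flat tori, Theorem \ref{thmflat} leaves only flows with at least three waves, exactly two nodal domains and contractible closed streamlines, belonging to finitely many eigenvalues. Some first eigenfunctions of the hexagonal torus are of this type. It would be interesting to know whether every flow with at least two waves has conjugate points once its eigenvalue is larger than the first.

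\end{document}
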